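\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Skew Killing spinors and K\"ahler--Ricci solitons\\ in four dimensions}
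\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the compact Riemannian $4$-manifolds that carry a skew Killing spinor, that is, a solution of $\nabla_X\psi=AX\cdot\psi$ with $A$ skew-symmetric. No condition is imposed on the rank of $A$. The underlying manifolds are $T^4$, $K3$, $\Sp^2\times T^2$ and the connected sums of $n$ copies of $\Sp^2\times\Sp^2$ for $n\in\{1,2,3,5,7,8,9\}$. The connected sums arise by doubling steady K\"ahler--Ricci solitons, which we construct on neighbourhoods of singular fibres of elliptic surfaces. We also describe all local solutions, and we determine the complete manifolds on which $A$ is everywhere invertible.
\end{abstract}

\noindent{\small{\it Mathematics Subject Classification} (2020): 53C27, 53C25, 32W20.}

\noindent{\small{\it Keywords}: Skew Killing spinors, steady K\"ahler--Ricci solitons, elliptic surfaces, Toda equation.}

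\section{Introduction}

Let $(M,g)$ be a connected Riemannian spin manifold. A nonzero spinor field $\psi$ is a \emph{skew Killing spinor} if
\begin{equation}\label{sks}
\nabla_X\psi=AX\cdot\psi\qquad(X\in TM)
\end{equation}
for a skew-symmetric endomorphism field $A$, its \emph{Killing map}. The length of $\psi$ is constant, and we always take it to be one. Habib and Roth \cite{HR} introduced this equation. They related it to twistor spinors in dimension two and to conformally parallel spinors in dimension three.

Dimension four was studied by Ginoux, Habib and Kath \cite{GHK}. They proved that if $A$ is everywhere degenerate, then $\psi$ is parallel or $M$ locally splits off a line. For non-degenerate $A$ they reformulated \eqref{sks} in terms of a Killing vector field $\eta$ and an almost complex structure $J$. They solved the resulting system under the hypothesis $A\eta\parallel J\eta$, and the solutions are doubly warped products. To our knowledge, the non-degenerate case has remained open without this hypothesis, and no compact example with $\det A\not\equiv0$ was known.

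In this paper we drop both the hypothesis $A\eta\parallel J\eta$ and the conditions on the rank. Write $\psi=\psi^++\psi^-$ and put, following \cite{GHK},
\[
f:=|\psi^+|^2-|\psi^-|^2,\qquad g(\eta,X):=\mathrm{Re}\,\langle X\cdot\psi^+,\psi^-\rangle .
\]
Let $K:=2\eta$ and $Z:=\{f=0\}$. On $M\setminus Z$ we introduce a second metric $h$ by the equivalent formulas
\begin{equation}\label{gh}
h=g+\frac{g(K,\cdot)^2}{f^2},\qquad g=h-\frac{h(K,\cdot)^2}{1+|K|_h^2}.
\end{equation}
Thus $g$ is a Cheeger deformation \cite{Che} of $h$. Our first result identifies $h$.

\begin{thmA}
If $(M^4,g)$ carries a skew Killing spinor, then exactly one of the following holds.
\begin{enumerate}
\item $f\equiv0$, and locally $g=dt^2+e^{2\varphi(x)}|dx|^2$ with $x\in\R^3$.
\item $Z$ is empty, $h$ is hyperk\"ahler and $K$ is a triholomorphic Killing field.
\item $Z$ is empty or a totally geodesic hypersurface, and $h$ is locally a steady gradient K\"ahler--Ricci soliton. More precisely, there are a constant $\kappa>0$ and local Hamiltonians $z$ of $K$ with
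\[
\Ric_h+2\kappa\nabla^hdz=0,\qquad \mathrm{Scal}_h=-4\kappa^2(1+|K|_h^2).
\]
\end{enumerate}
Conversely, on a simply-connected manifold, all such data come from a skew Killing spinor.
\end{thmA}

Near $Z$, where $h$ blows up, the solutions are described by a single equation of Toda type, see Proposition~\ref{p:toda}.

The main result is the classification in the compact case. Seven types of singular fibres of elliptic surfaces have finite nontrivial monodromy, namely
\[
II,\quad III,\quad IV,\quad I_0^*,\quad IV^*,\quad III^*,\quad II^*.
\]
They have $n=1,2,3,5,7,8,9$ components, respectively. We prescribe arbitrary positive areas for the components and show that an isotrivial neighbourhood of the fibre carries a unique soliton with these areas and a suitable blow-up at the boundary. The metric $g$ then extends smoothly to the double of the neighbourhood. We call the result a \emph{Kodaira double}.

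\begin{thmB}
A compact connected Riemannian $4$-manifold carries a skew Killing spinor for some spin structure if and only if it is homothetic to one of the following:
\begin{enumerate}
\item a $K3$ surface with a hyperk\"ahler metric;
\item $T^4$ or $\Sp^2\times T^2$ with one of the metrics $dt^2+e^{2\varphi}|dx|^2$ of Example~\ref{ex:flat};
\item a Kodaira double.
\end{enumerate}
The Kodaira doubles are diffeomorphic to $\#n(\Sp^2\times\Sp^2)$ with $n\in\{1,2,3,5,7,8,9\}$, and each of these values occurs. Their Killing map is invertible on a dense open set.
\end{thmB}

See Theorems~\ref{t:exist} and~\ref{t:class} for details. On a Kodaira double the rank of $A$ drops along $Z$. The next result shows that on a compact manifold it has to drop somewhere.

\begin{thmC}
A complete connected Riemannian $4$-manifold carries a skew Killing spinor with everywhere invertible Killing map if and only if it is isometric to $\R^4$ with the metric
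\[
g=\frac{\theta^2}{1+V}+V|dx|^2,\qquad V=c+\frac m{|x|},\qquad c\ge0,\ m>0 .
\]
Here $x\colon\R^4\to\R^3$ is the Hopf map, and $\theta$ is the multiple of the standard connection form with $d\theta=-*dV$.
\end{thmC}

None of these solutions satisfies $A\eta\parallel J\eta$, see Remark~\ref{r:par}. Complete non-compact manifolds on which the rank of $A$ varies are covered by Theorem~A, but we do not list them.

Several ingredients come from earlier work. Our local coordinates are those of Gibbons--Hawking \cite{GH} and LeBrun \cite{LeB}, and the holomorphic volume form of a steady soliton is due to Bryant \cite{Bry}. The behaviour along $Z$ resembles that of folded hyperk\"ahler metrics, see \cite{Biq}. Dirichlet problems for other Toda type equations were solved by Li and Liu \cite{LL}. Sch\"afer \cite{Sch} constructed complete steady solitons on the elliptic surfaces of the four starred types, and all seven types appear in Tran's structure theory of complete steady solitons \cite{Tra}. Our solitons are different, since they are incomplete and have negative scalar curvature. We obtain them as limits of solutions of weighted Monge--Amp\`ere equations of the kind studied by Zhu \cite{Zhu} and by Berman and Witt Nystr\"om \cite{BWN}.

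\section{General structure equations for skew Killing spinors}

In this section we turn \eqref{sks} into an exterior system and find a first integral. By \cite[Sec.~3]{GHK}, a skew Killing spinor on $M^4$ satisfies
\begin{equation}\label{ghk}
f^2+|K|_g^2=1,\qquad df=4A\eta,\qquad\nabla\eta=fA .
\end{equation}
In particular, $K$ is a Killing field. If $K\equiv0$, then $\psi$ is a parallel half-spinor and we are in case 2 of Theorem~A. Otherwise $M':=\{K\neq0\}$ is dense and connected, because the zero set of $K$ has codimension at least two.

We identify $\R^4$ and both half-spinor modules with $\HH$. An element $(p_+,p_-)$ of $\mathrm{Spin}(4)=\mathrm{Sp}(1)\times\mathrm{Sp}(1)$ acts on half-spinors by left multiplication and on vectors by $X\mapsto p_+X\bar p_-$. Clifford multiplication is $X\cdot(\psi^+,\psi^-)=(-X\psi^-,\bar X\psi^+)$. A unit spinor with $\psi^\pm\ne0$ determines a unique spin frame in which
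\begin{equation}\label{gauge}
\psi=(\cos\tfrac\alpha2,\ \sin\tfrac\alpha2),\qquad 0<\alpha<\pi .
\end{equation}
Let $e_0,\dots,e_3$ be the corresponding frame and $e^0,\dots,e^3$ its dual. Then $f=\cos\alpha$ and $K=\sin\alpha\,e_0$. Conversely, a coframe and a function $\alpha$ define a metric, a spin structure and the spinor \eqref{gauge}.

We put $\theta:=e^0/\sin\alpha$ and call a form \emph{horizontal} if its contraction with $K$ vanishes. The indices $i,j,k$ run from $1$ to $3$. We write $*e^1=e^2\wedge e^3$ and cyclically. For a horizontal one-form $q=q_je^j$ we write $(q\times e)^i=\epsilon_{ijk}q_je^k$.

\begin{prop}\label{p:frame}
The spinor \eqref{gauge} is a skew Killing spinor if and only if $d\alpha$ is horizontal and there is a horizontal one-form $b$ such that
\begin{equation}\label{str}
d\theta=-\frac{2\cos\alpha}{\sin^2\alpha}*b,\qquad de^i=-\theta\wedge(q\times e)^i+\frac b{\sin\alpha}\wedge e^i,\qquad\text{where } q:=d\alpha+\cos\alpha\;b .
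\end{equation}
In this case $2A=d\alpha\wedge e^0-*b$ as a two-form. Hence $A$ is invertible exactly where $g(d\alpha,b)\ne0$.
\end{prop}

\begin{proof}
Let $e$ be the coframe, viewed as an $\HH$-valued one-form. The Levi-Civita connection is given by the unique $\mathrm{Im}\,\HH$-valued one-forms $\varpi_\pm$ with
\begin{equation}\label{torsion}
de+\varpi_+\wedge e+e\wedge\varpi_-=0,
\end{equation}
and $\nabla\psi^\pm=d\psi^\pm+\varpi_\pm\psi^\pm$. View also $2A$ as an $\HH$-valued one-form $a-B$, with $a$ real and $B$ imaginary. Then \eqref{sks} reads
\[
a=d\alpha,\qquad\varpi_+=\tfrac12\tan\tfrac\alpha2\;B,\qquad\varpi_-=\tfrac12\cot\tfrac\alpha2\;B .
\]
With these values, \eqref{torsion} becomes
\[
de^0=\cot\alpha\;e^i\wedge B^i,\qquad de^i=-\cot\alpha\;e^0\wedge B^i-\frac1{\sin\alpha}\epsilon_{ijk}B^j\wedge e^k .
\]
The map $A$ is skew-symmetric if and only if $a$ is horizontal and $B^i=a_ie^0+(b\times e)^i$ for a horizontal one-form $b$. For such $B$ we have
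\[
e^i\wedge B^i=a\wedge e^0-2*b,\qquad\epsilon_{ijk}B^j\wedge e^k=e^0\wedge(a\times e)^i-b\wedge e^i .
\]
This gives \eqref{str}. The converse follows from the uniqueness of $\varpi_\pm$.
\end{proof}

\begin{prop}\label{p:const}
The components $q_1,q_2,q_3$ of $q$ are constant on $M'$.
\end{prop}

\begin{proof}
On the interior of $Z$ we have $q=0$. So it suffices to prove $dq_j=0$ where $f\neq0$. There $K$ preserves $g$, $\alpha$ and $A=\nabla\eta/f$, hence also the one-forms $b$ and $q$. Since $\cL_Ke^i=-(q\times e)^i$ and $q_i(q\times e)^i=0$, we get $K(q_j)=0$. Differentiating the second equation in \eqref{str} gives
\[
0=-d\theta\wedge(q\times e)^i+\epsilon_{ijk}\,\theta\wedge dq_j\wedge e^k+d\Big(\frac b{\sin\alpha}\Big)\wedge e^i .
\]
The first and last terms are horizontal. Thus $\epsilon_{ijk}\,dq_j\wedge e^k=0$, which means $e_i(q_j)=\delta_{ij}\sum_ke_k(q_k)$. Taking the trace shows that both sides vanish.
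\end{proof}

We define $\kappa:=|q|$, and we put $\kappa:=0$ if $K\equiv0$. Multiplying $\psi$ from the right by a constant unit quaternion preserves $A$, $f$ and $\eta$ and rotates $(e^1,e^2,e^3)$. So we may assume from now on that $q=-\kappa e^1$. With $\varepsilon:=e^2+ie^3$, the system \eqref{str} becomes
\begin{equation}\label{str2}
\begin{aligned}
d\alpha+\cos\alpha\;b&=-\kappa e^1,&\qquad d\theta&=-\frac{2\cos\alpha}{\sin^2\alpha}*b,\\
de^1&=\frac b{\sin\alpha}\wedge e^1,& d\varepsilon&=\Big(i\kappa\theta+\frac b{\sin\alpha}\Big)\wedge\varepsilon .
\end{aligned}
\end{equation}

\begin{cor}\label{c:cases}
If $\kappa>0$, then $|df|=\kappa$ along $Z$. If $\kappa=0$, then $Z=\emptyset$ or $Z=M$. The solutions with $Z=M$ are exactly those given locally by $e^0=dt$ and $e^i=e^{\varphi(x)}dx^i$.
\end{cor}

\begin{proof}
We have $Z\subset M'$ and $df=\sin\alpha\,(\kappa e^1+fb)$. This gives the first claim. For $\kappa=0$ it is a linear differential equation for $f$ along every curve in $M'$, which gives the second. If $Z=M$, the system reduces to $de^0=0$ and $de^i=b\wedge e^i$. Then $db\wedge e^i=0$ for all $i$. Hence $b=d\varphi$ locally, and the forms $e^{-\varphi}e^i$ are closed. The converse is clear.
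\end{proof}

\section{The vector field $\eta$ and the metric $h$}

\subsection{Equivalent description by K\"ahler structures}

From here on $J$ denotes the complex structure of a K\"ahler form $\omega=h(J\cdot,\cdot)$.

\begin{defi}
Let $\kappa\ge0$. A \emph{$\kappa$-structure} on a $4$-manifold consists of a K\"ahler structure $(h,\omega)$, a Killing field $K$ that preserves $\omega$, and a $(2,0)$-form $\Phi$ such that, with $\beta:=-K\hook\omega$,
\[
\Phi\wedge\bar\Phi=2\omega^2,\qquad d\Phi=\kappa\,\beta\wedge\Phi,\qquad\cL_K\Phi=i\kappa\Phi .
\]
\end{defi}

\begin{prop}\label{p:kahler}
A skew Killing spinor without zeros of $f$ induces a $\kappa$-structure with the metric $h$ of \eqref{gh}. Conversely, a $\kappa$-structure and a choice of sign define a skew Killing spinor for the metric $g$ of \eqref{gh}, with $f=\pm(1+|K|_h^2)^{-1/2}$. The map $A$ is invertible exactly where $\nabla^hK$ is.
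\end{prop}

\begin{proof}
We may assume $K\not\equiv0$, and we first work on $M'$. Put $V:=\cot^2\alpha$, $\sigma^i:=\tan\alpha\;e^i$ and $\sigma:=\sigma^2+i\sigma^3$. Then
\begin{equation}\label{ansatz}
g=\frac{\theta^2}{1+V}+V\sum(\sigma^i)^2,\qquad h=\frac{\theta^2}V+V\sum(\sigma^i)^2 .
\end{equation}
Let $*_0$ be the Hodge operator of the coframe $(\sigma^i)$. After eliminating $b$, the system \eqref{str2} is equivalent to
\begin{gather}
d\sigma^1=0,\qquad d\sigma=\kappa\big(i\theta-(1+V)\sigma^1\big)\wedge\sigma,\label{sig}\\
R:=d\theta+*_0dV-2\kappa V(1+V)\,\sigma^2\wedge\sigma^3=0.\label{mono}
\end{gather}
Define
\begin{equation}\label{forms}
\omega:=\theta\wedge\sigma^1+V\sigma^2\wedge\sigma^3,\qquad\Phi:=(\theta+iV\sigma^1)\wedge\sigma .
\end{equation}
Using only \eqref{sig} and $K(V)=0$, we find
\begin{equation}\label{dforms}
d\omega=R\wedge\sigma^1,\qquad d\Phi+\kappa\,\sigma^1\wedge\Phi=R\wedge\sigma .
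\end{equation}
So a skew Killing spinor gives $d\omega=0$ and $d\Phi=\kappa\beta\wedge\Phi$. The second equation implies that the almost complex structure defined by $\Phi$ is integrable. The conditions on $\cL_K$ follow from \eqref{sig} and \eqref{mono}.

Conversely, given a $\kappa$-structure, put $V=|K|_h^{-2}$, $\theta=Vh(K,\cdot)$, $\sigma^1=K\hook\omega$ and $\sigma=K\hook\Phi$. Then \eqref{forms} holds, and Cartan's formula gives \eqref{sig}. The form $R$ is horizontal, so \eqref{dforms} gives $R=0$.

Next we extend both constructions over the zeros of $K$. The endomorphism
\[
\Theta X:=X+\frac{g(K,X)}{|f|(1+|f|)}K
\]
is smooth, and $h=g(\Theta\cdot,\Theta\cdot)$. Let $\pm$ be the sign of $f$. The forms $\omega$, $\mathrm{Re}\,\Phi$, $\mathrm{Im}\,\Phi$ are the pull-backs by $\Theta$ of the forms $\pm e^0\wedge e^i+*e^i$. The latter define the $\mathrm{SU}(2)$-structure of the unit half-spinor $\psi_0=\psi^\pm/|\psi^\pm|$, so they are smooth. Conversely, a smooth $\mathrm{SU}(2)$-structure defines a spin structure and a smooth $\psi_0$. Then
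\[
\psi=\sqrt{\frac{1+|f|}2}\,\Big(\psi_0\pm\frac{K\cdot\psi_0}{1+|f|}\Big)
\]
and $A=\nabla K/(2f)$ are smooth. All equations extend by continuity.

Finally, let $\xi=h(K,\cdot)$. Then $g(K,\cdot)=f^2\xi$ and $d(f^2)=f^4K\hook d\xi$. Expanding $K\hook(\xi\wedge d\xi\wedge d\xi)=0$, we obtain $d(f^2\xi)\wedge d(f^2\xi)=f^6\,d\xi\wedge d\xi$. This proves the last claim.
\end{proof}

A $0$-structure is a hyperk\"ahler structure with a triholomorphic Killing field. Let $\kappa>0$. Locally $\beta=dz$, and $Y:=-JK=\grad_hz$. The form $\Omega:=e^{-\kappa z}\Phi$ is holomorphic and satisfies
\begin{equation}\label{MA}
e^{-2\kappa z}\omega^2=\tfrac12\,\Omega\wedge\bar\Omega,\qquad\cL_K\Omega=i\kappa\Omega,\qquad\cL_Y\Omega=\kappa\Omega .
\end{equation}
The Ricci form is therefore $-2\kappa\,\ddb z$. Applying also $\cL_Y$ to the first equation, we get
\begin{equation}\label{sol}
\Ric_h+2\kappa\nabla^h\beta=0,\qquad\dv_hY=2\kappa(1+|K|_h^2),\qquad\mathrm{Scal}_h=-4\kappa^2(1+|K|_h^2).
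\end{equation}

Conversely, consider a simply-connected soliton as in case 3 of Theorem~A. The metric $e^{2\kappa z}|\cdot|^2$ on the canonical bundle is flat. Hence there is a holomorphic form $\Omega$ satisfying the first equation in \eqref{MA}, compare \cite{Bry}. Since $K$ preserves $\Omega\wedge\bar\Omega$, we have $\cL_K\Omega=ic\,\Omega$ with a real constant $c$. The same computation gives $\mathrm{Scal}_h=-4\kappa c-4\kappa^2|K|_h^2$. So $c=\kappa$, and we have a $\kappa$-structure.

This proves Theorem~A, except for the claim that $Z$ is totally geodesic. That claim is part of Corollary~\ref{c:fold}.

\subsection{The hypersurface $Z$}

Let $\kappa>0$. After rescaling $g$ we may assume $\kappa=1$. We write $v=x+iy$ and $\Delta_0=\partial_x^2+\partial_y^2$.

\begin{prop}\label{p:toda}
Around each point of $M'$ there are coordinates $(t,r,x,y)$ with $K=\partial_t$, and functions $w$ and $H>0$ of $(r,x,y)$, such that
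\begin{gather}
\cot\alpha=r\sqrt H,\quad\theta=dt-\tfrac12(w_xdy-w_ydx),\quad e^1=\sqrt H\,dr,\quad\varepsilon=\sqrt H\,e^{w/2+it}dv,\label{nf}\\
w_r=-2rH,\qquad\Delta_0w=2r(He^w)_r .\label{toda}
\end{gather}
Conversely, every solution of \eqref{toda} with $H>0$ defines a skew Killing spinor by \eqref{nf}.
\end{prop}

\begin{proof}
On $M'\setminus Z$, Equation \eqref{str2} gives
\begin{equation}\label{gamma}
\gamma:=\sin\alpha\;b=\beta+d\log|f| .
\end{equation}
The two expressions together define a smooth closed one-form $\gamma$ on all of $M$. Locally write $\gamma=d\varphi$, and put
\[
r:=fe^{-\varphi},\qquad\sqrt H:=e^\varphi/\sin\alpha,\qquad\vartheta:=\varepsilon/\sqrt H .
\]
Off $Z$ we can then take $z=-\log|r|$. From \eqref{str2} we get $e^1=\sqrt H\,dr$ and
\begin{equation}\label{vartheta}
\frac b{\sin\alpha}=d\log\sqrt H-rH\,dr,\qquad d\vartheta=(i\theta-rH\,dr)\wedge\vartheta .
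\end{equation}
So $\ker\vartheta$ is integrable, and $\vartheta$ induces a conformal structure on the local leaf space. Let $v$ be any holomorphic coordinate on that space, and define $w$ and $t$ by $\vartheta=e^{w/2+it}dv$. The second equation in \eqref{vartheta} becomes
\[
\big(\tfrac12dw+i\,dt-i\theta+rH\,dr\big)\wedge dv=0 .
\]
This is equivalent to $K(w)=0$, $w_r=-2rH$ and the stated formula for $\theta$. The remaining equation of \eqref{str2} reads
\[
d\theta=-r\big(H_x\,dy\wedge dr+H_y\,dr\wedge dx+(He^w)_r\,dx\wedge dy\big).
\]
Given the formula for $\theta$, this is equivalent to the second equation in \eqref{toda}. For the converse, define $b$ by \eqref{vartheta}. Differentiating $\cot\alpha=r\sqrt H$ gives $d\alpha+\cos\alpha\;b=-e^1$, and the other equations follow by reversing the computation.
\end{proof}

For instance, $e^w=1-r^2$ gives $\Sp^2\times\R^2$. In the variable $s=r^2=e^{-2z}$, the system \eqref{toda} says that $H=-w_s$ and
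\begin{equation}\label{todas}
\Delta_0w+4s\,(e^w)_{ss}=0 .
\end{equation}
This equation degenerates at $s=0$. The degeneracy disappears if $s$ is read as the squared radius in $\R^4$.

\begin{lem}\label{l:reg}
Let $B\subset\C$ be open, and let $w$ be a smooth solution of \eqref{todas} on $(0,\epsilon)\times B$ with $|w|\le Cs$. Then $w$ extends real-analytically in $(s,x,y)$ across $s=0$.
\end{lem}

\begin{proof}
Put $s=|\xi|^2$ with $\xi\in\R^4$. The function $Q:=(1-e^w)/s$ is bounded. For $\xi\ne0$, Equation \eqref{todas} is equivalent to
\[
\partial_x\Big(\frac{Q_x}{1-|\xi|^2Q}\Big)+\partial_y\Big(\frac{Q_y}{1-|\xi|^2Q}\Big)+\sum_{l=1}^4\partial_{\xi_l}^2Q=0 ,
\]
which is uniformly elliptic and in divergence form. The set $\{\xi=0\}$ has codimension four. So it can be cut off by functions whose local Dirichlet energy tends to zero. Caccioppoli's inequality then shows that $Q\in W^{1,2}_{\rm loc}$ and that $Q$ is a weak solution across this set. By the De Giorgi--Nash theorem and Schauder theory \cite[Ch.~8]{GT}, $Q$ is smooth. By \cite{Mor} it is analytic. Being radial in $\xi$, it is an analytic function of $(s,x,y)$.
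\end{proof}

\begin{cor}\label{c:fold}
If $\kappa>0$, then $g$, $f$ and $\eta$ are real-analytic. Near $Z$ the functions $w$, $H$ and $\varphi$ are even in $r$, so $r\mapsto-r$ is a local isometry that changes the sign of $f$. The hypersurface $Z$ is totally geodesic, and $A$ is degenerate along $Z$.
\end{cor}

\begin{proof}
By \eqref{toda}, $w$ is harmonic on $\{r=0\}$. After a holomorphic change of $v$ it vanishes there, and then $|w|\le Cr^2$. By Lemma~\ref{l:reg}, $w$ is an analytic function of $(r^2,x,y)$ on each side of $Z$. The two functions have the same Taylor series, so they agree. Hence $w$, $H$ and $e^{2\varphi}=H/(1+r^2H)$ are even and analytic. Along $Z$ this gives $b(e_1)=0$, while $d\alpha=-e^1$. So $A$ is degenerate there.

Away from $Z$, let $u$ be a local K\"ahler potential of $\omega$. Then $2z-Yu$ is pluriharmonic. Thus \eqref{MA} is an elliptic equation for $u$ with analytic data, and $u$ is analytic \cite{Mor}. The charts we have obtained are analytically compatible, since isometries between analytic metrics are analytic.
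\end{proof}

\section{The compact case}

\subsection{Examples}

\begin{exa}\label{ex:flat}
Consider $g=dt^2+e^{2\varphi(x)}|dx|^2$ on $\R\times N$ in one of the following two situations.
\begin{enumerate}
\item $N=\R^3$, $\Gamma$ is a lattice of translations of $\R^4$, and $\varphi$ is $\Gamma$-invariant.
\item $N=\R^3\setminus\{0\}$, $\Gamma$ is a lattice in the group $\R\times\R_{>0}$ of the maps $(t,x)\mapsto(t+t_0,\lambda x)$, and $|x|e^\varphi$ is $\Gamma$-invariant.
\end{enumerate}
The coframe $(dt,e^\varphi dx^i)$ descends to $(\R\times N)/\Gamma$, which is $T^4$ or $\Sp^2\times T^2$. By Corollary~\ref{c:cases} it defines a skew Killing spinor. All flat tori, and all products of a round $\Sp^2$ with a flat $T^2$, are among these metrics.
\end{exa}

We now construct the Kodaira doubles. For the standard facts on elliptic surfaces see \cite[Ch.~V]{BHPV} and \cite{Mir}. Choose $\delta$ from the table
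\[
\begin{array}{c|ccccccc}
\delta&5/6&3/4&2/3&1/2&1/3&1/4&1/6\\\hline
\text{type}&II&III&IV&I_0^*&IV^*&III^*&II^*\\
n&1&2&3&5&7&8&9
\end{array}
\]
and a lattice $\Lambda\subset\C$ with $e^{2\pi i\delta}\Lambda=\Lambda$. Put $E=\C/\Lambda$, and let $g_2,g_3$ be the Weierstrass invariants of $\Lambda$. Let $\tau\colon\cE\to\C P^1$ be the relatively minimal smooth elliptic surface with equation
\[
\mathsf y^2=4\mathsf x^3-g_2\,\tau^{4(1-\delta)}\mathsf x-g_3\,\tau^{6(1-\delta)} .
\]
A coefficient vanishes whenever its exponent is not an integer. The surface $\cE$ is rational and has two singular fibres $F_0$ and $F_\infty$. The fibre $F_0$ has the type shown in the table. It is simply-connected and has $n$ rational components $C_1,\dots,C_n$.

On $\cE^\circ:=\cE\setminus(F_0\cup F_\infty)$ we substitute
\[
\mathsf x=\tau^{2(1-\delta)}\wp(v),\qquad\mathsf y=\tau^{3(1-\delta)}\wp'(v),\qquad\tau^\delta=\zeta=e^{w/2+it} .
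\]
This identifies $\cE^\circ$ with the quotient of $\R^2\times E$ by $(w,t,v)\mapsto(w,t+2\pi\delta,e^{-2\pi i\delta}v)$. The fields $K=\partial_t$ and $Y=2\partial_w$ generate a $\C^*$-action on $\cE$. The form
\[
\Omega:=-i\,d\zeta\wedge dv=-i\delta\,d\tau\wedge d\mathsf x/\mathsf y
\]
has divisor $-F_\infty$ and satisfies $\cL_K\Omega=i\Omega$. In what follows, ``invariant'' means $K$-invariant. We put
\[
U_\rho:=F_0\cup\{e^w<\rho\},\qquad D:=U_1=\{|\tau|<1\}.
\]

\begin{defi}
An invariant K\"ahler form $\omega$ on $D$ is an \emph{admissible soliton} if there is a function $z$ with $dz=-K\hook\omega$ such that $e^{-2z}\omega^2=\frac12\Omega\wedge\bar\Omega$, and such that $s=e^{-2z}$ extends smoothly to $\overline D$ with $s=0$ and $ds\ne0$ on $\partial D$.
\end{defi}

Rescaling $\Lambda$ only adds a constant to $z$. So this notion depends only on $\delta$ and on the curve $E$, which is determined by $\delta$ unless $\delta=1/2$.

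\begin{thm}\label{t:exist}
For all $a_1,\dots,a_n>0$ there is exactly one admissible soliton on $D$ with $\int_{C_l}\omega=a_l$ for $l=1,\dots,n$.
\end{thm}

The proof uses the following form of the equation on $\cE^\circ$.

\begin{lem}\label{l:red}
Let $\omega$ be an invariant K\"ahler form on an open subset of $\cE^\circ$, and let $dz=-K\hook\omega$. Suppose that $e^{-2z}\omega^2=\frac12\chi(w)\,\Omega\wedge\bar\Omega$, and let $G$ be a primitive of $\chi(w)e^w$. Then $s=e^{-2z}$, $t$, $x$, $y$ are local coordinates. In these coordinates
\begin{equation}\label{red}
\omega=dz\wedge\theta+P\,dx\wedge dy,\qquad h=Vdz^2+V^{-1}\theta^2+P|dv|^2,
\end{equation}
where $\theta$ is as in \eqref{nf}, $V=-sw_s$ and $P=-G(w)_s$. Moreover,
\begin{equation}\label{todaG}
\Delta_0w+4s\,G(w)_{ss}=0 .
\end{equation}
\end{lem}

\begin{proof}
The first claim holds because $Yz=|K|_h^2>0$. Put $V=|K|_h^{-2}$ and $\theta=Vh(K,\cdot)$. Then \eqref{red} holds for some $P>0$. The $(1,0)$-forms $\frac12dw+i\,dt$ and $Vdz+i\theta$ agree on $K$, so they differ by a multiple of $dv$. This gives the formulas for $V$ and $\theta$. The volume equation becomes $sP=\chi e^wV$, that is, $P=-G(w)_s$. Finally, $d\omega=0$ gives $2P_z=-\Delta_0w$, which is \eqref{todaG}.
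\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
\emph{Step 1: approximation on $\cE$.}
There is an invariant K\"ahler form $\omega_0$ on $\cE$ with areas $a_l$. To see this, write $F_0=\sum m_lC_l$ and take a K\"ahler class $\mathfrak k$ with $\mathfrak k\cdot F_0=\sum m_la_l$. The kernel of the intersection form on the span of the $C_l$ is $\R F_0$. So there is a real combination $C$ of the $C_l$ with $(\mathfrak k+C)\cdot C_l=a_l$. After adding a multiple of $F_0$, we may take $C$ effective. Then $\mathfrak k+C$ is positive on every curve and has positive square. By the Nakai--Moishezon criterion for real classes it contains a K\"ahler form, which we average. Let $dz_0=-K\hook\omega_0$.

Let $\nu\ge0$ be the pull-back of a nonzero rotation-invariant two-form on $\C P^1$ that vanishes for $|\tau|\le2$. Define $m\ge0$ by $dm=-K\hook\nu$ and $m|_D=0$. Then $m$ is a positive constant on $F_\infty$.

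For $j\in\mathbb N$ choose a smooth function $\chi_j>0$ on $\R$ that equals $1$ for $w\le0$ and is a constant multiple of $e^{-w/\delta}$ for large $w$. We choose it so that
\[
G_j(w):=\int_{-\infty}^w\chi_j(w')e^{w'}dw'\qquad\text{satisfies}\qquad G_j(\infty)\to1\quad(j\to\infty).
\]
Then $\mu_j:=\frac12\chi_j\,\Omega\wedge\bar\Omega$ is a smooth positive volume form on $\cE$. Define $c_j\in\R$ by
\[
e^{-2c_j}\int_\cE e^{-2(z_0+jm)}(\omega_0+j\nu)^2=\int_\cE\mu_j .
\]
The integral on the left is at least $\int_De^{-2z_0}\omega_0^2$. It is bounded above because $\nu^2=0$ and $j\int_0^\infty e^{-2jm}dm=\frac12$. Hence the $c_j$ are bounded. Proposition~\ref{p:closed} gives invariant functions $u_j$ such that
\[
\omega_j:=\omega_0+j\nu+\ddb u_j>0,\qquad z_j:=z_0+jm+c_j+\tfrac12Yu_j,\qquad e^{-2z_j}\omega_j^2=\mu_j .
\]

\emph{Step 2: barriers.}
Put $s_j=e^{-2z_j}$. The compact sets $F_0$ and $F_\infty$ are preserved by the flow of $Y$. So the extrema of $z_j$ on them are attained at zeros of $K$, where $Yu_j=0$. It follows that there are constants $0<s_-\le s_+$ with $s_-\le s_j\le s_+$ on $F_0$ for all $j$, and that $\max_{F_\infty}s_j\to0$.

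For a constant $c$, the function $W=G_j(w)+c\,s_j$ is continuous on $\cE$. By \eqref{todaG}, on $\cE^\circ$ it satisfies the elliptic equation
\[
\partial_x\big(W_x/G_j'(w)\big)+\partial_y\big(W_y/G_j'(w)\big)+4sW_{ss}=0 .
\]
By the strong maximum principle its extrema are attained on $F_0\cup F_\infty$. Taking $c=1/s_-$ and $c=1/s_+$, we obtain numbers $\epsilon_j\to0$ with
\begin{equation}\label{barrier}
1-s_j/s_-\ \le\ G_j(w)\ \le\ 1+\epsilon_j-s_j/s_+\qquad\text{on }\cE .
\end{equation}

\emph{Step 3: estimates on $\partial U_\rho$.}
Fix $\rho\in(0,1)$ with $s_+(1-\rho)<s_-$. All bounds below are uniform for large $j$. By \eqref{barrier}, $z_j$ is bounded on $U_\rho$, and $s_j(\partial U_\rho)$ lies in a fixed compact interval $I\subset(0,s_-)$. Let $I'\subset(0,s_-)$ be a compact interval with $I$ in its interior.

Along each trajectory of $Y$ in $\cE^\circ$, the function $s_j$ decreases strictly from a value on $F_0$ to a value on $F_\infty$. So we can solve for $w=w_j(s,v)$ on $I'\times E$. By \eqref{barrier}, $p:=e^{w_j}$ takes its values in a fixed compact subset of $(0,1)$. Therefore $G_j(w_j)=p$, and \eqref{todaG} reads
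\[
\partial_x\big(p_x/(sp)\big)+\partial_y\big(p_y/(sp)\big)+4p_{ss}=0 .
\]
The De Giorgi--Nash and Schauder estimates bound all derivatives of $p$ near $I\times E$.

The positive function $P=-p_s$ solves the linear equation $\Delta_0(P/p)+4(sP_s)_s=0$. The torus on which $s$ and $t$ are constant is homologous to a fibre, so $\int_EP\,dx\,dy=\sum m_la_l$. Harnack's inequality now gives a positive lower bound for $P$ on $I\times E$, and hence for $V=sP/p$. By \eqref{red},
\[
C^{-1}\omega_0\le\omega_j\le C\omega_0\qquad\text{at all points of }\partial U_\rho .
\]
In particular, $u_j$ has bounded Laplacian, and so bounded oscillation, on a fibre contained in $\partial U_\rho$. By invariance its oscillation on $\partial U_\rho$ is bounded.

\emph{Step 4: the limit.}
After subtracting constants from the $u_j$, Lemma~\ref{l:apriori} applies on each $U_\rho$. So a subsequence of $(\omega_j,z_j)$ converges in $C^\infty_{\rm loc}(D)$. The limit is an invariant K\"ahler form $\omega$ with areas $a_l$ and $e^{-2z}\omega^2=\frac12\Omega\wedge\bar\Omega$. It satisfies
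\[
1-s/s_-\le e^w\le1-s/s_+ .
\]
Hence $w$ is a solution of \eqref{todas} on $(0,s_-)\times E$ with $w=O(s)$. By Lemma~\ref{l:reg} it is smooth up to $s=0$, where $w_s\le-1/s_+$. So $\omega$ is admissible.

\emph{Step 5: uniqueness.}
Let $(\omega,z)$ and $(\omega',z')$ be admissible with the same areas. Since $D$ retracts onto $F_0$, we have $\omega'-\omega=d\xi$ for an invariant real one-form $\xi$. The class of $\xi^{0,1}$ in $H^1(D,\mathcal O)$ is an invariant section of the line bundle $R^1\tau_*\mathcal O$ over the disc. The flow of $K$ at time $2\pi\delta$ preserves each smooth fibre and rotates it by $e^{2\pi i\delta}\ne1$. So this section vanishes. Thus $\omega'=\omega+\ddb u$ with $u$ real and invariant, and $u_w=z'-z+c$ for a constant $c$. Since $z'-z$ is smooth on $\overline D$, so is $u$.

Put $\omega_\lambda=\omega+\lambda\,\ddb u$ and $z_\lambda=z+\frac\lambda2Yu$. Integrating \eqref{var} over $0\le\lambda\le1$ gives
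\begin{equation}\label{uniq}
\tfrac12(e^{-2c}-1)\,\Omega\wedge\bar\Omega=2\,d\Psi,\qquad\Psi:=\int_0^1e^{-2z_\lambda}\,d^cu\wedge\omega_\lambda\;d\lambda .
\end{equation}
As $\rho\to1$, the derivatives of $s$ tangent to $\partial U_\rho$ are $O(s)$. By \eqref{red}, the pull-back of $\omega$ to $\partial U_\rho$ therefore stays bounded, and so does that of $\omega'$. Moreover $e^{-2z_\lambda}=O(1-\rho)$ there. Hence the pull-back of $\Psi$ tends to zero. Stokes' theorem applied to \eqref{uniq} gives $c=0$, so $d\Psi=0$. Applied to $d(u\Psi)$, it gives $\int_Ddu\wedge\Psi=0$. The integrand is nonnegative, and it is positive where $du\ne0$. So $u$ is constant.
\end{proof}

For an admissible soliton we define the closed manifold
\[
M(\delta,E,a):=\{(p,r)\in\overline D\times\R\mid r^2=s(p)\},
\]
which is the double of $\overline D$. On $\{r\ne0\}$ we have the $1$-structure $(h,\omega,K,\Phi=\Omega/r)$. We apply Proposition~\ref{p:kahler} to it, choosing the sign of $f$ to be that of $r$.

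\begin{prop}\label{p:double}
The resulting metric and skew Killing spinor extend smoothly to $M(\delta,E,a)$. This manifold is diffeomorphic to $\#n(\Sp^2\times\Sp^2)$.
\end{prop}

We call $M(\delta,E,a)$ with this metric a \emph{Kodaira double}.

\begin{proof}
Near $r=0$ we use the coordinates $(t,r,x,y)$. The functions $w(r^2,v)$ and $H=-w_s>0$ are smooth and solve \eqref{toda}. The coframe \eqref{nf} is well defined, because $e^{it}dv$ is. By Proposition~\ref{p:toda} it defines a skew Killing spinor. For $r\ne0$ it has $\sigma^1=-dz$, $\sigma=\zeta\,dv/r$ and $V=-sw_s$. By \eqref{red} it is therefore the coframe of the given $1$-structure. So the metrics, spin structures and spinors agree on the overlap.

The function $z$ is proper and bounded below on $D$. It is a Morse--Bott function with even indices \cite{Fra}. Its critical manifolds lie in $F_0$, so they are points or two-spheres. By \eqref{sol} it has no local maximum. Since $D$ is connected and the index one does not occur, there is exactly one critical manifold of index zero. All other critical points are isolated and have index two. Hence $\overline D$ consists of one $0$-handle and $b_2(D)=n$ two-handles. It is spin, so its intersection form is even. The double of such a handlebody is $\#n(\Sp^2\times\Sp^2)$ by \cite[Cor.~5.1.6]{GS}.
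\end{proof}

\subsection{Classification}

Let $M$ be compact and carry a skew Killing spinor.

\begin{lem}\label{l:k0}
If $\kappa=0$, then $M$ is a hyperk\"ahler $K3$ surface or one of the manifolds of Example~\ref{ex:flat}.
\end{lem}

\begin{proof}
Suppose first that $Z=\emptyset$. Then $h$ is Ricci-flat, and $K$ is $h$-parallel by Bochner's theorem. Hence $g$ and $h$ have the same Levi-Civita connection. So $g$ is hyperk\"ahler, and $M$ is a $K3$ surface or a flat torus.

Now let $Z=M$. On the universal cover $\tilde M$ we have $e^0=dt$ and $e^i=e^\varphi dx^i$. Deck transformations act on these functions by $(t,x)\mapsto(t+t_0,\lambda x+x_0)$ with $\lambda>0$. Following Tischler, we approximate $e^0$ by a closed form with rational periods. This gives a fibration $M\to\Sp^1$ with connected fibre $F$ transverse to $K$. The flow of $K$ identifies $\tilde M$ with $\R\times\tilde F$, and $x|_{\tilde F}$ is the developing map of a similarity structure on the closed manifold $F$. By Fried's theorem \cite{Fri}, it is a diffeomorphism onto $N=\R^3$ or, after a translation, onto $N=\R^3\setminus\{0\}$. So $(t,x)\colon\tilde M\to\R\times N$ is a diffeomorphism.

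In the second case $x_0=0$ for all deck transformations. In the first case $\pi_1(F)$ acts freely and cocompactly on $\R^3$, hence as a lattice of translations. This lattice is normalised by $\pi_1(M)$, which forces $\lambda=1$. In both cases we obtain Example~\ref{ex:flat}.
\end{proof}

Assume now that $\kappa=1$. The equation for $\dv_hY$ in \eqref{sol} shows that $Z\ne\emptyset$. Let $M_+$ be a component of $\{f>0\}$. Its closure is a compact manifold with nonempty boundary. We will use the following consequence of \cite[Thm.~4.13]{GHK}:
\begin{quote}
$(*)$ If $M$ is compact, $A$ is everywhere degenerate and $f$ is not constant, then $M$ is the product of a round $\Sp^2$ and a flat $T^2$.
\end{quote}

\begin{lem}\label{l:b1}
If $b_1(M_+)>0$, then $M$ is the product of a round $\Sp^2$ and a flat $T^2$.
\end{lem}

\begin{proof}
We apply the weighted Bochner method on an auxiliary closed $5$-manifold $\hat M$. It is obtained from $\overline{M_+}\times\R/2\pi\Z$ by collapsing the circles over the boundary. Let $t'$ be the angular coordinate, and put $\hat g=g+f^2dt'^2$. Near the boundary,
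\[
H\,dr^2+f^2dt'^2=H(dr^2+r^2dt'^2)-\frac{H^2}{1+r^2H}\,(r^2dt')^2 .
\]
So by Corollary~\ref{c:fold}, both $\hat g$ and the form $\gamma$ of \eqref{gamma} are smooth on $\hat M$. The fields $K$ and $\partial_{t'}$ are commuting Killing fields that preserve $\gamma$.

For a one-form $\xi$ on $\hat M$ put $\mathcal D\xi:=\dv_{\hat g}\xi-2\hat g(\gamma,\xi)$. We have $h^{-1}=g^{-1}-K\otimes K$ and $\mathrm{vol}_h=f^{-1}\mathrm{vol}_g$. Together with \eqref{gamma}, this shows that every $K$-invariant one-form $\xi$ on $M_+$ satisfies
\begin{equation}\label{drift}
\mathcal D\xi=\dv_h\xi-2h(\beta,\xi),\qquad|\xi|_h^2=|\xi|_{\hat g}^2-\xi(K)^2 .
\end{equation}

The projection $\hat M\to\overline{M_+}$ has a section, so there is a nonzero harmonic one-form $\xi_0$ on $\hat M$. It is invariant under both Killing fields. The function $\xi_0(\partial_{t'})$ is constant, and it vanishes since $\partial_{t'}$ has zeros. The elliptic operator $\mathcal Dd$ has index zero. By the maximum principle, its kernel consists of the constants and its image contains no nonzero constant. So there is a function $u$ such that $\mathcal D\xi$ is constant for $\xi:=\xi_0+du\ne0$. By averaging we may take $u$ invariant under both fields. Then $\xi$ comes from a closed $K$-invariant form on $M_+$.

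By \eqref{drift} and \eqref{sol}, Bochner's formula for $h$ reads
\[
\tfrac12\mathcal Dd|\xi|_h^2=|\nabla^h\xi|_h^2+h(\xi,d\mathcal D\xi)+(\Ric_h+2\nabla^h\beta)(\xi,\xi)=|\nabla^h\xi|_h^2 .
\]
The function $|\xi|_h^2$ is smooth on $\hat M$, so it is constant by the maximum principle. Thus $\xi$ is $h$-parallel. Hence $\Ric_h$ is degenerate on $M_+$, and so is $\nabla^hK=-\frac12J\Ric_h$. By Proposition~\ref{p:kahler} and analyticity, $A$ is degenerate on all of $M$. Now apply $(*)$.
\end{proof}

\begin{lem}\label{l:ell}
If $b_1(M_+)=0$, then the $1$-structure on $M_+$ is isomorphic to that of an admissible soliton.
\end{lem}

\begin{proof}
The form $\gamma$ is exact on $\overline{M_+}$. So $r$, $z=-\log r$, $\Omega=r\Phi$ and $\vartheta=K\hook\Omega$ are globally defined, and $z$ is proper and bounded below on $M_+$.

\emph{The boundary.} Let $Z_0$ be a component of $\partial M_+$. On $Z_0$ we have $d\theta=0$ and $d\vartheta=i\theta\wedge\vartheta$. On its universal cover we can therefore write $\theta=dt$ and $\vartheta=e^{it}dv$. The map $(t,v)$ is a local isometry from the complete metric $\theta^2+|\vartheta|^2$ to $\R\times\C$, hence a diffeomorphism. The deck group $\Gamma$ acts by
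\[
(t,v)\mapsto(t+t_0,\ e^{-it_0}v+v_0).
\]
By Bieberbach's theorem the rotations $e^{-it_0}$ form a finite group. Since $Z_0$ is compact, the numbers $t_0$ form a group $\ell\Z$ with $\ell>0$, and the elements with $t_0=0$ form a lattice $\Lambda\subset\C$. It satisfies $e^{i\ell}\Lambda=\Lambda$.

\emph{The fibration.} Extend $v$ to the universal cover of a collar of $Z_0$, constantly along the integral curves of $e_1$. As in Proposition~\ref{p:toda}, write $\vartheta=\zeta\,dv$ with $\zeta=e^{w/2+it}$. Then $w=0$ on $Z_0$, $w$ is a smooth function of $(s,v)$, and $w_s=-H<0$. Since $i\Omega=d\vartheta=d\zeta\wedge dv$, the functions $\log\zeta$ and $v$ are holomorphic coordinates. They identify a one-sided neighbourhood of $Z_0$ with $\{-\epsilon<w<0\}/\Gamma$, and $K=\partial_t$, $Y=2\partial_w$.

The flow of $-Y$ exists for all positive times, because it decreases $z$. It extends our identification to a biholomorphism from $\{w<0\}/\Gamma$ onto the open set $W\subset M_+$ of those points whose $Y$-trajectory reaches $Z_0$. The holomorphic function $\tau:=\zeta^{2\pi/\ell}$ maps $W$ properly onto the punctured unit disc, with fibres $E=\C/\Lambda$.

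If a sequence in $W$ converges to a point of $M_+\setminus W$, then $\tau\to0$ along it. So $\tau$, extended by zero, is continuous on $M_+$. By Rad\'o's theorem it is holomorphic. In particular $W$ is dense, so $Z_0$ is the only boundary component. Thus $\tau$ is a proper elliptic fibration of $M_+$ over the disc.

\emph{The central fibre.} The canonical bundle is trivial, so $\tau$ is relatively minimal. The central fibre is a deformation retract of $M_+$, so it has $b_1=0$. This excludes the types ${}_mI_k$, $k\ge0$. The monodromy is finite, which excludes $I_k^*$ for $k>0$. By Kodaira's classification the fibre has one of our seven types, and the monodromy is nontrivial. Hence $\ell/2\pi$ is congruent modulo $\Z$ to one of our values $\delta$. After translating $v$, we may assume that $\Gamma$ contains $(t,v)\mapsto(t+\ell,e^{-i\ell}v)$.

The coordinates $(\log\tau,v)$ now identify $W$ with $D\setminus F_0$. The section $\{v=0\}$ of $W$ is the orbit of one $Y$-trajectory under the flow of $K$. Since $z$ is Morse--Bott, this trajectory converges backwards to a zero of $K$. So the section extends continuously, hence holomorphically, over $\tau=0$. A relatively minimal elliptic fibration with a section over the disc is the minimal resolution of its minimal Weierstrass model. This model is determined by the restriction of the fibration and the section to the punctured disc. Our identification therefore extends to a biholomorphism $M_+\to D$.

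Finally, both $d(\tau^{\ell/2\pi})\wedge dv$ and $d(\tau^\delta)\wedge dv$ are holomorphic and nowhere zero on $D$. Hence $\ell=2\pi\delta$. So $K$ and $\Omega$ are those of the model, and $\omega$ is admissible.
\end{proof}

\begin{thm}\label{t:class}
Let $(M^4,g)$ be compact and connected and carry a skew Killing spinor. If $\kappa=0$, then $M$ is a hyperk\"ahler $K3$ surface or as in Example~\ref{ex:flat}. If $\kappa>0$, then $M$ is the product of a round $\Sp^2$ and a flat $T^2$, or $(M,\kappa^2g)$ is a Kodaira double. On a Kodaira double, $A$ is invertible on a dense open set.
\end{thm}

\begin{proof}
By Lemmas~\ref{l:k0}--\ref{l:ell}, we may assume that $\kappa=1$ and that $M_+=D$ carries an admissible soliton. By Theorem~\ref{t:exist} this soliton is determined by $(\delta,E,a)$.

The manifold $\overline{M_+}$ is simply-connected, so it lifts to the universal cover $\tilde M$. By Corollary~\ref{c:fold}, the geodesic reflection in its connected boundary is an isometry of a tubular neighbourhood. Since $\tilde M$ is complete, analytic and simply-connected, this reflection extends to an isometry $\iota$ of $\tilde M$ \cite[Sec.~VI.6]{KN}. By analyticity $f\circ\iota=-f$. The set $\overline{M_+}\cup\iota(\overline{M_+})$ is open and closed. So it equals $\tilde M$, which is therefore the Kodaira double $M(\delta,E,a)$. Each deck transformation preserves $\{f>0\}=M_+$, and the covering map is injective on this set. Hence $M=\tilde M$.

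On a Kodaira double, the analytic form $d\eta\wedge d\eta=4f^2A\wedge A$ does not vanish identically, by $(*)$. This proves the last claim.
\end{proof}

Together with Example~\ref{ex:flat}, Theorem~\ref{t:exist} and Proposition~\ref{p:double}, this proves Theorem~B.

\section{Complete manifolds with non-degenerate Killing map}

We use the following theorem of Swann \cite{Swa}, see also \cite[Thm.~2]{DS}. It extends work of Bielawski. Consider a complete connected hyperk\"ahler $4$-manifold with an effective tri-Hamiltonian circle action, generated by $K$. Then the moment map $x$ induces a homeomorphism of the orbit space onto $\R^3$, and
\begin{equation}\label{V}
V=|K|_h^{-2}=c+m\sum_{p\in\mathcal P}\frac1{|x-p|} .
\end{equation}
Here $c\ge0$, the constant $m>0$ is determined by the period, and $\mathcal P$ is the discrete image of the fixed point set.

Critical points of such potentials with infinitely many poles were studied by Clunie, Eremenko and Rossi \cite{CER}. We include a proof of the fact that we need.

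\begin{lem}\label{l:crit}
If $\mathcal P$ has at least two points, then the function \eqref{V} has a critical point.
\end{lem}

\begin{proof}
We may assume $c=0$ and $m=1$. We first find large spheres on which $V$ is small. Let $N_j$ be the number of poles with $2^{j-1}\le|p|\le2^{j+2}$. Convergence of \eqref{V} gives $\sum N_j2^{-j}<\infty$, so $jN_j2^{-j}\to0$ along a subsequence. Consider the radii $R\in[2^j,2^{j+1}]$ with $|R-|p||\ge1$ for all these poles. They form a set of measure at least $2^j-2N_j$. The integral of $\sum|R-|p||^{-1}$ over this set is $O(jN_j)$. So for some such $R$, these poles contribute $O(jN_j2^{-j})$ to $V$ on $\{|x|=R\}$. The other poles contribute at most $C\sum_p(2^j+|p|)^{-1}$, which tends to zero.

Let $\lambda_0>0$ be the minimum of $V$ on the segment joining two poles. Choose a ball $B$ that contains this segment and has $V<\lambda_0$ on $\partial B$. The two poles lie in the same component of $B\cap\{V\ge\lambda\}$ for $\lambda=\lambda_0$, and in different components for large $\lambda$. Hence $V$ has a critical value in between.
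\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $g$ be complete and $A$ everywhere invertible. We first assume that $M$ is simply-connected. By \eqref{ghk} and Corollaries~\ref{c:cases} and~\ref{c:fold}, $Z$ is empty. So $h\ge g$ is complete. A complete steady gradient Ricci soliton has nonnegative scalar curvature \cite{Chen,Zha}. In view of \eqref{sol}, this forces $\kappa=0$.

By \eqref{sig} and \eqref{mono} we have $\sigma^i=dx^i$ and $d\theta=-*_0dV$. So $V$ is locally a harmonic function of $x$, and therefore $h$-harmonic on $M'$. Moreover $b=-d\alpha/\cos\alpha$. By Proposition~\ref{p:frame}, $A$ is invertible at a point of $M'$ if and only if $dV\neq0$ there.

If $K$ had no zero, then $V$ would be a positive harmonic function on a complete Ricci-flat manifold. It would be constant by Yau's theorem \cite{Yau75}, a contradiction. So $K$ has a zero. There $\nabla^hK$ lies in $\mathfrak{su}(2)$, so $K$ generates a circle action. Hence \eqref{V} holds, and by Lemma~\ref{l:crit} there is exactly one pole. Thus $h$ is the flat metric or a Taub--NUT metric on $\R^4$, and \eqref{ansatz} gives the stated formula for $g$.

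In general we apply this to the universal cover. Every deck transformation fixes the unique zero of $K$, so the covering is trivial.

Conversely, Proposition~\ref{p:kahler} gives a skew Killing spinor for each of the stated metrics. Its Killing map is invertible, since $dV\ne0$ away from the origin and $\nabla^hK$ is invertible at the origin. Finally, $(\R^4,g)$ is the Riemannian quotient of the complete product $(\R^4\times\R,h+dt'^2)$ by the flow of $K+\partial_{t'}$. So it is complete.
\end{proof}

\begin{rem}\label{r:par}
In the frame \eqref{gauge}, the almost complex structure of \cite{GHK} is right multiplication by a constant imaginary quaternion. Their hypothesis $A\eta\parallel J\eta$ therefore requires the components of $d\alpha$ with respect to $(e^1,e^2,e^3)$ to have a fixed direction. In Theorem~C these components are proportional to $x$, so the hypothesis fails.
\end{rem}

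\appendix
\section{Appendix: Weighted Monge--Amp\`ere equations}

The results of this appendix are adaptations of Yau's method \cite{Yau78}, compare \cite{Zhu,BWN}. We give proofs because we need the estimates also on domains.

Let $\omega_0$ be an invariant K\"ahler form on $\cE$, and let $dz_0=-K\hook\omega_0$. For an invariant function $u$ put
\[
\omega_u:=\omega_0+\ddb u,\qquad z_u:=z_0+\tfrac12Yu .
\]
Then $dz_u=-K\hook\omega_u$ and $\cL_Y\omega_u=2\,\ddb z_u$. For $\omega_u>0$ let $L:=\tr_{\omega_u}\ddb-Y$. We normalise $d^c$ by $dd^c=\ddb$. The variation of $e^{-2z_u}\omega_u^2$ in an invariant direction $\dot u$ is given by the local formula
\begin{equation}\label{var}
(L\dot u)\,e^{-2z_u}\omega_u^2=2\,d\big(e^{-2z_u}\,d^c\dot u\wedge\omega_u\big).
\end{equation}

\begin{lem}\label{l:apriori}
Let $U=\cE$ or $U=U_\rho$. Let $u$ be a smooth invariant solution on $\overline U$ of
\[
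e^{-2z_u}\omega_u^2=e^F\omega_0^2,\qquad\omega_u>0,\qquad|z_u|\le C_0 .
\]
If $U=\cE$, assume $\max u=0$. If $U=U_\rho$, assume $|u|\le C_0$ and $\omega_0\le C_0\,\omega_u$ on $\partial U$. Then $C^{-1}\omega_0\le\omega_u\le C\omega_0$, and all derivatives of $u$ are bounded on compact subsets of $U$. The bounds depend only on $U$, the subset, $\omega_0$, $C_0$, and bounds for $z_0$, $F$ and their derivatives.
\end{lem}

\begin{proof}
We have $\omega_u^2\le C\omega_0^2$. For $U=\cE$, Yau's $C^0$ estimate \cite{Yau78} therefore bounds $u$. For $U=U_\rho$, an upper bound follows from $\tr_{\omega_0}\ddb u>-2$ and the maximum principle. For the lower bound put $k=\max(-u-C_0,0)$, which vanishes on $\partial U$. For $p\ge1$,
\[
\int k^p(\omega_u^2-\omega_0^2)=p\int k^{p-1}\,i\partial k\wedge\bar\partial k\wedge(\omega_u+\omega_0)\ge p\int k^{p-1}\,i\partial k\wedge\bar\partial k\wedge\omega_0 .
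\]
The Sobolev inequality gives $\|k\|_{2(p+1)}^{p+1}\le C(p+1)\|k\|_p^p$. The case $p=1$ bounds $\|k\|_4$, and Moser iteration bounds $\|k\|_\infty$.

Let $T=\tr_{\omega_u}\omega_0$. The Chern--Lu inequality states that
\[
\tr_{\omega_u}\ddb\log T\ge T^{-1}\langle\Ric(\omega_u),\omega_0\rangle_{\omega_u}-CT .
\]
Here $\Ric(\omega_u)=\Ric(\omega_0)-\ddb F-\cL_Y\omega_u$. Moreover,
\[
YT=\tr_{\omega_u}\cL_Y\omega_0-\langle\cL_Y\omega_u,\omega_0\rangle_{\omega_u}.
\]
The terms containing $\cL_Y\omega_u$ cancel in $L\log T$, and we get $L\log T\ge-C_1T-C_1$. Since $Lu=2-T-2(z_u-z_0)$, it follows that
\[
L\big(\log T-(C_1+1)u\big)\ge T-C_2 .
\]
The maximum principle bounds $T$. Together with $\omega_u^2\le C\omega_0^2$, this shows that $\omega_u$ and $\omega_0$ are uniformly equivalent.

Thus $u$ has bounded Laplacian, and it is locally bounded in $C^{1,\alpha}$. So $\log(\omega_u^2/\omega_0^2)$ is locally bounded in $C^\alpha$. These two bounds imply an interior $C^{2,\alpha'}$ bound \cite{Wan}. Schauder estimates give the higher derivatives.
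\end{proof}

\begin{prop}\label{p:closed}
Let $\mu$ be a smooth positive invariant volume form on $\cE$ with $\int\mu=\int e^{-2z_0}\omega_0^2$. Then there is a smooth invariant function $u$ with $\omega_u>0$ and $e^{-2z_u}\omega_u^2=\mu$.
\end{prop}

\begin{proof}
Consider the right-hand sides $(1-\lambda)e^{-2z_0}\omega_0^2+\lambda\mu$ for $0\le\lambda\le1$. For $\lambda=0$ the function $u=0$ is a solution. By \eqref{var}, the total mass of $e^{-2z_u}\omega_u^2$ does not depend on $u$, and $L$ is self-adjoint for this measure, with the constants as its kernel. So the set of solvable $\lambda$ is open by the implicit function theorem. The extrema of $z_u$ are attained at zeros of $K$, where $z_u=z_0$. Hence $|z_u|\le\max|z_0|$, and the set is closed by Lemma~\ref{l:apriori}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
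\bibitem{BWN} R.~Berman and D.~Witt Nystr\"om, \emph{Complex optimal transport and the pluripotential theory of K\"ahler--Ricci solitons}, arXiv:1401.8264.
\bibitem{Biq} O.~Biquard, \emph{M\'etriques hyperk\"ahl\'eriennes pli\'ees}, Bull. Soc. Math. France \textbf{147} (2019).
\bibitem{Bry} R.~Bryant, \emph{Gradient K\"ahler Ricci solitons}, Ast\'erisque \textbf{321} (2008); arXiv:math/0407453.
\bibitem{Che} J.~Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973).
\bibitem{Chen} B.-L.~Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009).
\bibitem{CER} J.~Clunie, A.~Eremenko and J.~Rossi, \emph{On equilibrium points of logarithmic and Newtonian potentials}, J. London Math. Soc. \textbf{47} (1993).
\bibitem{DS} A.~Dancer and A.~Swann, \emph{Hypertoric manifolds and hyperK\"ahler moment maps}, arXiv:1607.04078.
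\bibitem{Fra} T.~Frankel, \emph{Fixed points and torsion on K\"ahler manifolds}, Ann. of Math. \textbf{70} (1959).
\bibitem{Fri} D.~Fried, \emph{Closed similarity manifolds}, Comment. Math. Helv. \textbf{55} (1980).
\bibitem{GH} G.~Gibbons and S.~Hawking, \emph{Gravitational multi-instantons}, Phys. Lett. B \textbf{78} (1978).
\bibitem{GT} D.~Gilbarg and N.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{GHK} N.~Ginoux, G.~Habib and I.~Kath, \emph{Skew Killing spinors in four dimensions}, arXiv:2005.01477.
\bibitem{GS} R.~Gompf and A.~Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.
\bibitem{HR} G.~Habib and J.~Roth, \emph{Skew Killing spinors}, Cent. Eur. J. Math. \textbf{10} (2012); arXiv:1110.2061.
\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry}, Vol.~I, Interscience, 1963.
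\bibitem{LeB} C.~LeBrun, \emph{Explicit self-dual metrics on $\C P_2\#\cdots\#\C P_2$}, J. Differential Geom. \textbf{34} (1991).
\bibitem{LL} M.~Li and H.~Liu, \emph{Poincar\'e--Einstein $4$-manifolds with conformally K\"ahler geometry}, arXiv:2510.04928.
\bibitem{Mir} R.~Miranda, \emph{The basic theory of elliptic surfaces}, ETS Editrice, Pisa, 1989.
\bibitem{Mor} C.~B.~Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I}, Amer. J. Math. \textbf{80} (1958).
\bibitem{Sch} J.~Sch\"afer, \emph{Asymptotically cylindrical steady K\"ahler--Ricci solitons}, arXiv:2103.12629.
\bibitem{Swa} A.~Swann, \emph{Twists versus modifications}, Adv. Math. \textbf{303} (2016); arXiv:1512.06343.
\bibitem{Tra} H.~Tran, \emph{A structure theory for steady K\"ahler--Ricci soliton surfaces}, arXiv:2612.02051.
\bibitem{Wan} Y.~Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations}, Math. Res. Lett. \textbf{19} (2012).
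\bibitem{Yau75} S.-T.~Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975).
\bibitem{Yau78} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I}, Comm. Pure Appl. Math. \textbf{31} (1978).
\bibitem{Zha} Z.-H.~Zhang, \emph{On the completeness of gradient Ricci solitons}, Proc. Amer. Math. Soc. \textbf{137} (2009).
\bibitem{Zhu} X.~Zhu, \emph{K\"ahler--Ricci soliton typed equations on compact complex manifolds with $C_1(M)>0$}, J. Geom. Anal. \textbf{10} (2000).
\end{thebibliography}

\end{document}
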